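\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\kk}{\Bbbk}
\newcommand{\Flt}{\operatorname{Flt}}
\newcommand{\cstar}{c_*}

\title{An asymptotic form of Stanley's unimodality conjecture\\
for wide lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture attributed to Stanley asserted that every lattice polytope with the integer decomposition property (IDP) has a unimodal Ehrhart $h^*$-vector. Ferroni recently disproved it with polytopes of lattice width one. We prove that an asymptotic form of the conjecture holds for all IDP polytopes that are not thin. Let $P$ be an IDP polytope of dimension $d$ with covering radius at most $\nu$, where $\nu\ge1$. We show that $h^*_{k+1}>h^*_0+\cdots+h^*_k$ for every $k\le(1/\log2-1)d-4\sqrt{\nu d}$, and that only $O((\nu d^2)^{1/3})$ of the inequalities expressing unimodality with a central peak can fail. By the recent linear flatness theorem, a lattice width exceeding a constant independent of $d$ therefore forces the $h^*$-vector to increase up to $0.44d$ and to satisfy all but $\varepsilon d$ of these inequalities. For $\nu=o(\sqrt d)$, the normalized $h^*$-vector approaches the Eulerian distribution in total variation. The proofs compare the Ehrhart ring with its Frobenius roots and then apply Pl\"unnecke's inequality. The same comparison shows that, for every lattice polytope, the partial sums of the $h^*$-vector agree with the Eulerian ones up to a shift by the covering radius. It follows that the double of a high-dimensional lattice polytope with covering radius at most $c\sqrt d$ has a unimodal $h^*$-vector; this applies to the permutahedra avoiding any single pattern of length at least three. Whether exceptions occur between $0.44d$ and $d/2$ for wide IDP polytopes is left open.
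\end{abstract}

\medskip
\noindent\textbf{AI-use disclosure.} This paper was written by an AI system. No proof depends on a computer calculation.

\medskip
\noindent\textbf{Keywords.} Ehrhart theory; unimodality; integer decomposition property; covering radius; Eulerian numbers; Pl\"unnecke's inequality.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 52B20, 05A20; 13A35, 11B30, 52C07.

\section{Introduction}

The Eulerian numbers are the model for the shape of an Ehrhart numerator. They form the $h^*$-vector of a cube, and the normalized $h^*$-vectors of the dilates of any fixed lattice polytope converge to them. Many unimodality proofs are comparisons with this model. A recent example is the work of de Castro \cite{deCastro}, who expands the numerator of the $(132,213)$-avoiding permutahedron in refined Eulerian polynomials and obtains real-rootedness in small and in very large dimensions. Such comparisons usually need an explicit counting formula, or else a polytope that is very large in terms of its dimension. This paper develops a comparison that needs neither.

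Let $P\subset\R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$. Its \emph{$h^*$-vector} is defined by
\[
 \sum_{m\ge0}|mP\cap\Z^d|\,t^m=\frac{h^*_0+h^*_1t+\cdots+h^*_dt^d}{(1-t)^{d+1}}.
\]
The entries are nonnegative integers, $h^*_0=1$, and their sum is the normalized volume $V=d!\operatorname{vol}(P)$. The polytope has the \emph{integer decomposition property}, or is IDP, if every lattice point of $mP$ is a sum of $m$ lattice points of $P$, for every $m\ge1$.

The conjecture that IDP polytopes have unimodal $h^*$-vectors is usually attributed to Stanley \cite{Stanley1989}. Adiprasito, Papadakis, and Petrotou proved that the second half always behaves as predicted: every IDP polytope satisfies
\begin{equation}\label{eq:APP}
 h^*_{\lfloor(d+1)/2\rfloor}\ge\cdots\ge h^*_{d-1}\ge h^*_d
\end{equation}
\cite[Corollary~2.2]{APP}. Ferroni then found counterexamples in the first half \cite{Ferroni}. They are Cayley sums, and so they lie between two consecutive lattice hyperplanes. We ask how much of the conjecture survives when such thin polytopes are excluded.

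Thinness will be measured by the \emph{covering radius}
\[
 \mu=\mu(P)=\min\{s>0:sP+\Z^d=\R^d\}.
\]
Throughout, we put $\nu=\max\{\mu,1\}$. The covering radius can only decrease when $P$ is enlarged. It equals $1$ for the unit cube and $d$ for a unimodular simplex, and it never exceeds $d$. It is tied to the \emph{lattice width} $w(P)$, the least length of the image of $P$ under a nonzero integral linear form, by
\begin{equation}\label{eq:flatness}
 \mu(P)\,w(P)\le\Flt(d).
\end{equation}
Here the flatness constant $\Flt(d)$ is the supremum of the left side over all convex bodies in $\R^d$. Reis and Rothvoss proved $\Flt(d)=O(d\log^3(2d))$ \cite{ReisRothvoss}, and a recent preprint establishes $\Flt(d)=O(d)$ \cite{Flatness}. With the latter bound, $\mu=o(d)$ holds whenever the width tends to infinity, however slowly.

We describe the Eulerian model through a sum $S$ of $d$ independent random variables, each uniform on $[0,1]$. Put
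\[
 F(x)=\Pr(S\le x),\qquad E_k=F(k)-F(k-1).
\]
It is classical that $d!\,E_k$ counts the permutations of $\{1,\ldots,d\}$ with $k-1$ descents. All logarithms are natural.

\subsection*{Main results}

The first theorem concerns the $d$ inequalities
\begin{equation}\label{eq:chain}
 h^*_0<h^*_1<\cdots<h^*_{\lfloor(d+1)/2\rfloor}\ge\cdots\ge h^*_{d-1}\ge h^*_d,
\end{equation}
which say that the $h^*$-vector rises and falls as the Eulerian numbers do. Set
\[
 \cstar=\frac1{\log2}-1=0.44269\ldots.
\]

\begin{theorem}\label{thm:main}
Let $P$ be a $d$-dimensional IDP polytope.
\begin{enumerate}
\item[(a)] For every integer $k$ with $0\le k\le\cstar d-4\sqrt{\nu d}$,
\[
 h^*_{k+1}>h^*_0+h^*_1+\cdots+h^*_k.
\]
\item[(b)] At most $3000\,(\nu d^2)^{1/3}$ of the inequalities in \eqref{eq:chain} fail.
\end{enumerate}
\end{theorem}
Section~\ref{sec:unimodality} contains the proof. When $\mu=o(d)$, part~(a) and \eqref{eq:APP} settle every index outside the interval from $(\cstar-o(1))d$ to $d/2$, and part~(b) leaves only $o(d)$ possible exceptions inside it. The same section translates the theorem into a statement about lattice width.

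\begin{corollary}\label{cor:width}
For every $\varepsilon>0$ there is a number $w_0$ with the following property. If $P$ is an IDP polytope of any dimension $d$ and $w(P)\ge w_0\Flt(d)/d$, then
\[
 h^*_0<h^*_1<\cdots<h^*_{\lfloor0.44d\rfloor},
\]
and at most $\varepsilon d$ of the inequalities in \eqref{eq:chain} fail.
\end{corollary}
By \cite{Flatness}, the required width is bounded independently of the dimension. By \cite{ReisRothvoss} alone, it is $O(\log^3(2d))$.

Nearly all of the volume is carried by $o(d)$ central coefficients, about which Theorem~\ref{thm:main} says nothing. A stronger bound on the covering radius determines these coefficients asymptotically.

\begin{theorem}\label{thm:local}
Every $d$-dimensional IDP polytope satisfies
\[
 \sum_{k=0}^d\left|\frac{h^*_k}{V}-E_k\right|\le30\left(\frac{\nu}{\sqrt d}\right)^{1/2}.
\]
\end{theorem}
We prove Theorem~\ref{thm:local} in Section~\ref{sec:local}, where we also observe that the condition $\mu=o(\sqrt d)$ for convergence cannot be weakened.

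These results follow from two inequalities for the partial sums $H(k)=\sum_{i\le k}h^*_i$. Neither has an error term, and the first does not require the IDP.

\begin{theorem}\label{thm:partial}
Let $P$ be a $d$-dimensional lattice polytope.
\begin{enumerate}
\item[(a)] For every integer $k$,
\[
 F(k-\mu)\le\frac{H(k)}V\le F(k+\mu).
\]
\item[(b)] If $P$ is IDP, then for all integers $k\ge0$ and $m>2\mu$,
\[
 \frac{H(k+1)}{H(k)}\ge\left(\frac{F(k+m-\mu)}{F(k+\mu)}\right)^{1/m}.
\]
\end{enumerate}
\end{theorem}
Part~(a) is proved in Section~\ref{sec:covering} and part~(b) in Section~\ref{sec:onestep}. The unit cube attains the upper bound in (a) for every $k$. Part~(a) describes the growth of $H$ over intervals much longer than $\mu$, but it would allow long runs of zero coefficients. Part~(b) shows that, for an IDP polytope, nearly the full Eulerian rate of growth occurs at every single step.

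The argument has three ingredients. In characteristic two, the ring of $N$th roots of the Ehrhart ring, with $N$ a power of two, is free over the roots of a system of parameters. This reduces a growth estimate for its subspaces to a property of products of chains. Next, the covering radius supplies monomials of degree about $\mu$ that carry subspaces from the Ehrhart ring to the root ring and back. Finally, Pl\"unnecke's inequality takes an $m$th root of the resulting $m$-step estimate, and so divides the cost of the round trip by $m$.

For polytopes that need not be IDP, one dilation turns Theorem~\ref{thm:partial}(a) into exact unimodality.

\begin{theorem}\label{thm:double}
There are absolute constants $c>0$ and $d_0$ such that, for every lattice polytope $P$ of dimension $d\ge d_0$ with $\mu(P)\le c\sqrt d$, the $h^*$-vector of $2P$ is unimodal.
\end{theorem}
Section~\ref{sec:double} proves Theorem~\ref{thm:double} and applies it to pattern-avoiding permutahedra, whose unimodality was asked about by Davis and Sagan \cite[Question~3.13]{DavisSagan}.

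\subsection*{Related work}

Athanasiadis proved \eqref{eq:APP} for polytopes with a regular unimodular triangulation \cite{Athanasiadis}. For the first half, Adiprasito, Papadakis, and Petrotou show that the $h^*$-vector of an IDP polytope is nondecreasing up to index $\lceil(d+1-j)/2\rceil$ if the canonical module is generated in degrees at most $j$, and they obtain unimodality in the Gorenstein case \cite{APP}. Unimodality is also known for nearly Gorenstein IDP polytopes \cite{HibiMiyashita} and for IDP simplices of prime normalized volume \cite{LiuZhang}. Our hypothesis is of a different kind. It makes no assumption on the canonical module or on the arithmetic of the volume, and a bound on the covering radius passes to every larger polytope.

Convergence to the Eulerian numbers under dilation is due to Brenti and Welker \cite{BrentiWelker} and was made uniform by Beck and Stapledon \cite{BeckStapledon}. The result closest to ours is Nill's theorem that a lattice polytope of width greater than some $C_d$ has a real-rooted $h^*$-polynomial \cite{Nill}. Its conclusion is stronger and it does not assume the IDP, but its threshold depends on the dimension. Nill approximates the counts $|mP\cap\Z^d|$ by volumes and passes to $h^*$ through an alternating sum. Theorem~\ref{thm:partial} performs the approximation after the alternating sum has been taken, which is why it remains informative at constant width.

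Several of our tools come from elsewhere. Comparing partial sums of $h$-vectors by embedding one Cohen--Macaulay module in another is an idea of Stanley \cite{Stanley1991}. The splitting of the Frobenius roots of a toric ring by residue classes is the decomposition into conic modules \cite{Bruns}, and the function $F$ arises from Frobenius powers of parameters in the Hilbert--Kunz estimates of Watanabe and Yoshida \cite{WatanabeYoshida}. Lemma~\ref{lem:petridis} is Petridis's proof \cite{Petridis} of Pl\"unnecke's inequality \cite{Plunnecke}, in the linear form introduced by Lecouvey \cite{Lecouvey}. Stapledon applied additive number theory to $h^*$-vectors earlier, obtaining linear inequalities among the coefficients \cite{Stapledon}. The new step is the expansion estimate for arbitrary subspaces in Proposition~\ref{prop:expansion}.

\subsection*{Organization of the paper}

Section~\ref{sec:rings} sets up the two rings, and Sections~\ref{sec:covering} and~\ref{sec:onestep} derive the inequalities for partial sums. Section~\ref{sec:eulerian} collects elementary estimates for $F$. Sections~\ref{sec:unimodality} and~\ref{sec:local} deduce the results on IDP polytopes, and Section~\ref{sec:double} treats doubled polytopes. Section~\ref{sec:open} states what the method does not reach.

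\section{The Ehrhart ring and its Frobenius roots}\label{sec:rings}

We realize $H$ as the Hilbert function of a one-dimensional graded ring, and we place this ring inside a larger one whose structure depends very little on $P$. The IDP is not used until the end of Section~\ref{sec:onestep}.

Let $\kk$ be an algebraically closed field of characteristic two, and let $N$ be a power of two. Write $C\subset\R^{d+1}$ for the cone over $P\times\{1\}$, and put
\[
 R=\kk[C\cap\Z^{d+1}],\qquad R'=\kk[C\cap N^{-1}\Z^{d+1}].
\]
The degree of a monomial $x^v$ is the last coordinate of $v$. Thus $R\subset R'$, and $R'$ is graded by $N^{-1}\Z$. The map $y\mapsto y^N$ is a ring isomorphism from $R'$ onto $R$ that maps $\kk$ onto itself and multiplies degrees by $N$. Both rings are Cohen--Macaulay of dimension $d+1$, by Hochster's theorem on normal affine semigroup rings \cite{Hochster}.

Fix a lattice point $p$ in the interior of $C$. Every monomial of $R$ has a power that is a product of monomials of degree one, so $R$ is finite over $\kk[R_1]$. The quotient $R/(x^p)$ has dimension $d$. Hence, for general $\theta_0,\ldots,\theta_d\in R_1$, both
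\[
 \theta_0,\theta_1,\ldots,\theta_d
 \qquad\text{and}\qquad
 \theta_1,\ldots,\theta_d,x^p
\]
are homogeneous systems of parameters of $R$. They remain so in the finite extension $R'$, and they are therefore regular sequences in both rings. Define
\[
 B=R/(\theta_1,\ldots,\theta_d)R,\qquad B'=R'/(\theta_1,\ldots,\theta_d)R'.
\]
The ring $R$ is a free module over $\kk[\theta_0,\ldots,\theta_d]$ with $h^*_i$ basis elements of degree $i$. Consequently
\begin{equation}\label{eq:hilbert}
 \dim B_k=H(k)\qquad(k\in\Z).
\end{equation}

\begin{lemma}\label{lem:nzd}
Multiplication by any monomial of $R'$ is injective on $B'$.
\end{lemma}

\begin{proof}
This holds for $x^p$, since $\theta_1,\ldots,\theta_d,x^p$ is a regular sequence in $R'$. For any monomial $x^v$, the point $jp-v$ belongs to $C$ when the integer $j$ is large, because $p$ is interior. Thus $x^v$ divides a power of $x^p$.
\end{proof}

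The \emph{class} of $x^v$ is the image of $v$ in the group $\Gamma=N^{-1}\Z^{d+1}/\Z^{d+1}$. Each $\theta_i$ has class zero, so $B'$ is graded by class as well as by degree, and its component of class zero is $B$. For $s\in N^{-1}\Z$, let $\Gamma_s$ be the set of classes whose last coordinate is congruent to $s$ modulo $\Z$. Then
\begin{equation}\label{eq:classes}
 B'_s=\bigoplus_{\gamma\in\Gamma_s}B'_{\gamma,s},\qquad|\Gamma_s|=N^d.
\end{equation}

The Frobenius map gives a second decomposition of $B'$. Put $z_i=\theta_i^{1/N}\in R'$, an element of degree $1/N$. Taking $N$th roots of a homogeneous basis of $R$ shows that $R'$ is free over $\kk[z_0,\ldots,z_d]$, with a basis $e_1,\ldots,e_V$ such that $\deg e_j=i_j/N$ and $0\le i_j\le d$. Since $\theta_i=z_i^N$, we obtain a free module
\begin{equation}\label{eq:free}
 B'=\bigoplus_{j=1}^VTe_j,\qquad T=\kk[z_0,\ldots,z_d]/(z_1^N,\ldots,z_d^N).
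\end{equation}
Let $\tau(n)$ be the number of nonzero monomials of $T$ whose exponents have sum $n$.

\begin{lemma}\label{lem:count}
For $s\in N^{-1}\Z$ and every integer $0\le i\le d$,
\[
 F(s-d/N)\le N^{-d}\,\tau(Ns-i)\le F(s+d/N).
\]
The same two bounds hold for $V^{-1}N^{-d}\dim B'_s$.
\end{lemma}

\begin{proof}
The exponent of $z_0$ is unrestricted, so $\tau(n)$ counts the vectors in $\{0,\ldots,N-1\}^d$ with sum at most $n$. Write $S=U_1+\cdots+U_d$, where the $U_j$ are independent and uniform on $[0,1]$. Then $N^{-d}\tau(n)$ is the probability that $\sum_j\lfloor NU_j\rfloor\le n$. Since this sum lies between $NS-d$ and $NS$,
\[
 F(n/N)\le N^{-d}\tau(n)\le F((n+d)/N).
\]
Now take $n=Ns-i$. The last assertion follows from $\dim B'_s=\sum_j\tau(Ns-i_j)$.
\end{proof}

\section{Covering radius and partial sums}\label{sec:covering}

Lemma~\ref{lem:count} gives the average dimension of the summands in \eqref{eq:classes}, whereas $H(k)$ is the dimension of one particular summand. The covering radius lets us compare that summand with each of the others.

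Put $a=\lceil N\mu\rceil/N$. Since $aP$ contains a translate of $\mu P$, we have $aP+\Z^d=\R^d$. Every class $\gamma\in\Gamma_a$ has a representative $(q,a)$, and after adding an integer vector to $q$ we may assume that $q\in aP$. We can therefore fix
\begin{equation}\label{eq:rounding}
 \text{a monomial $x_\gamma\in R'$ of class $\gamma$ and degree $a$, for each $\gamma\in\Gamma_a$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:partial}(a)]
The $N^d$ subspaces $x_\gamma B_k$, with $\gamma\in\Gamma_a$, lie in distinct summands of $B'_{k+a}$. Each has dimension $H(k)$ by Lemma~\ref{lem:nzd} and \eqref{eq:hilbert}. In the other direction, if $\gamma\in\Gamma_{k-a}$, then $-\gamma\in\Gamma_a$, and multiplication by $x_{-\gamma}$ embeds $B'_{\gamma,k-a}$ in $B_k$. Hence
\[
 \dim B'_{k-a}\le N^dH(k)\le\dim B'_{k+a}.
\]
Lemma~\ref{lem:count} turns this into
\[
 F(k-a-d/N)\le H(k)/V\le F(k+a+d/N).
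\]
Let $N\to\infty$. Then $a\to\mu$, and $F$ is continuous.
\end{proof}

\section{From many steps to one step}\label{sec:onestep}

To control a single coefficient, it is not enough to know how $B_k$ grows over many steps. We need the same information for every subspace of $B_k$, and we obtain it first in the root ring. For subspaces $X$ and $Y$ of an algebra, $XY$ denotes the linear span of all products $xy$ with $x\in X$ and $y\in Y$.

We use one fact from Sperner theory. A product of finite chains has the \emph{normalized matching property} \cite{Harper,HsiehKleitman}: if a set contains a proportion $\rho$ of the elements of one rank, then the elements above it make up a proportion at least $\rho$ of every higher rank.

\begin{lemma}\label{lem:shadow}
Let $0<s\le t$ belong to $N^{-1}\Z$. Every subspace $Y\subseteq B'_s$ satisfies
\[
 \dim(YB'_{t-s})\ge\frac{F(t-d/N)}{F(s+d/N)}\,\dim Y.
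\]
\end{lemma}

\begin{proof}
By \eqref{eq:free}, a basis of $B'$ is given by the elements $z^\alpha e_j$, where $\alpha$ ranges over the poset $\Omega=\Z_{\ge0}\times\{0,\ldots,N-1\}^d$. Order this basis first by $j$ and then lexicographically by $\alpha$. The nonzero elements of $Y$ have exactly $\dim Y$ distinct leading monomials. Let $\Lambda_j$ be the set of $\alpha$ for which $z^\alpha e_j$ is one of them. It is contained in rank $Ns-i_j$ of $\Omega$.

Suppose that $y\in Y$ has leading monomial $z^\alpha e_j$, and that $\beta\ge\alpha$ is an element of $\Omega$ of rank $Nt-i_j$. Multiplication by $z^{\beta-\alpha}$ kills some basis elements and preserves the order of the others. Thus $z^{\beta-\alpha}y\in YB'_{t-s}$ has leading monomial $z^\beta e_j$. Up to rank $Nt$, the poset $\Omega$ agrees with a product of finite chains. If $\Lambda_j$ is nonempty, the number of such $\beta$ is therefore at least
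\[
 \frac{\tau(Nt-i_j)}{\tau(Ns-i_j)}\,|\Lambda_j|\ge\frac{F(t-d/N)}{F(s+d/N)}\,|\Lambda_j|,
\]
by the normalized matching property and Lemma~\ref{lem:count}. Elements with distinct leading monomials are linearly independent, so summing over $j$ proves the lemma.
\end{proof}

The monomials \eqref{eq:rounding} transfer this estimate to $B$, with a loss of $\mu$ degrees at each end.

\begin{proposition}\label{prop:expansion}
Let $k\ge0$ and $m>2\mu$ be integers. Every subspace $X\subseteq B_k$ satisfies
\[
 \dim(XB_m)\ge\frac{F(k+m-\mu)}{F(k+\mu)}\,\dim X.
\]
\end{proposition}

\begin{proof}
The ring $B$ does not depend on $N$, so we may take $N$ large enough that $2a\le m$. The subspace
\[
 Y=\bigoplus_{\gamma\in\Gamma_a}x_\gamma X\subseteq B'_{k+a}
\]
has dimension $N^d\dim X$. Moreover,
\[
 YB'_{m-2a}\subseteq XB'_{m-a}=\bigoplus_{\gamma\in\Gamma_{m-a}}XB'_{\gamma,m-a}.
\]
For $\gamma\in\Gamma_{m-a}$ we have $x_{-\gamma}B'_{\gamma,m-a}\subseteq B_m$. By Lemma~\ref{lem:nzd}, multiplication by $x_{-\gamma}$ embeds the summand indexed by $\gamma$ in $XB_m$. Lemma~\ref{lem:shadow} now gives
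\[
 N^d\dim(XB_m)\ge\dim(YB'_{m-2a})\ge\frac{F(k+m-a-d/N)}{F(k+a+d/N)}\,N^d\dim X.
\]
Divide by $N^d$ and let $N\to\infty$.
\end{proof}

The next lemma is the linear form of Petridis's argument \cite{Petridis,Lecouvey}. We give the proof to make clear that zero divisors cause no difficulty.

\begin{lemma}\label{lem:petridis}
Let $X\ne0$ and $U$ be finite-dimensional subspaces of a commutative $\kk$-algebra, and put $\kappa=\dim(XU)/\dim X$. Suppose that $\dim(X'U)\ge\kappa\dim X'$ for every subspace $X'\subseteq X$. Then $\dim(XU^m)\le\kappa^m\dim X$ for all $m\ge1$.
\end{lemma}

\begin{proof}
We show by induction on $\dim Z$ that
\begin{equation}\label{eq:petridis}
 \dim(XUZ)\le\kappa\dim(XZ)
\end{equation}
for every finite-dimensional subspace $Z$. The case $Z=0$ is clear. Write $Z=Z'\oplus\kk z$, and put $X'=\{x\in X:xz\in XZ'\}$. Multiplication by $z$ induces a surjection $X\to XZ/XZ'$ with kernel $X'$, so
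\[
 \dim(XZ)=\dim(XZ')+\dim X-\dim X'.
\]
It also induces a surjection $XU\to XUZ/XUZ'$, whose kernel contains $X'U$. Hence
\begin{align*}
 \dim(XUZ)&\le\dim(XUZ')+\dim(XU)-\dim(X'U)\\
 &\le\kappa\dim(XZ')+\kappa\dim X-\kappa\dim X'=\kappa\dim(XZ).
\end{align*}
Applying \eqref{eq:petridis} successively to $Z=U,U^2,\ldots,U^{m-1}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}(b)]
Choose a nonzero subspace $X\subseteq B_k$ that minimizes $\kappa=\dim(XB_1)/\dim X$. The space $B_k$ is itself a candidate, so $\kappa\le H(k+1)/H(k)$. The IDP says that $R$ is generated in degree one, and hence $B_m=B_1^m$. Proposition~\ref{prop:expansion} and Lemma~\ref{lem:petridis}, with $U=B_1$, give
\[
 \frac{F(k+m-\mu)}{F(k+\mu)}\le\frac{\dim(XB_1^m)}{\dim X}\le\kappa^m\le\left(\frac{H(k+1)}{H(k)}\right)^m.\qedhere
\]
\end{proof}

\section{Estimates for the Eulerian distribution}\label{sec:eulerian}

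The remaining proofs use $P$ only through Theorem~\ref{thm:partial} and \eqref{eq:APP}. This section records the bounds on $F$ that they require. Assume $d\ge3$, let $f=F'$ be the density of $S$, and define
\[
 \varphi(x)=\log F(x),\qquad\lambda(x)=\varphi'(x)=\frac{f(x)}{F(x)}\qquad(x>0).
\]
Convolution preserves log-concavity \cite{Prekopa}, so $f$ and $F$ are log-concave. Thus $\varphi$ is concave, and $\lambda$ is nonnegative and nonincreasing. Both $\varphi$ and $\lambda$ vanish on $[d,\infty)$.

For $u>0$, the probability density proportional to $e^{-us}$ on $[0,1]$ has mean
\[
 M(u)=\frac1u-\frac1{e^u-1}.
\]
Its variance is $-M'(u)$, which is at most $1/4$. We also have $M(0^+)=1/2$ and $M(\log2)=\cstar$.

\begin{lemma}\label{lem:lower}
If $u>0$ and $0<x\le dM(u)-\sqrt d$, then $\lambda(x)>u$. In particular,
\begin{equation}\label{eq:lambda-lower}
 \lambda(d/2-y)\ge\frac{4(y-\sqrt d)}d\qquad(\sqrt d<y<d/2).
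\end{equation}
\end{lemma}

\begin{proof}
The density proportional to $e^{-us}f(s)$ is log-concave, and it is the law of a sum of $d$ independent variables of the kind just described. Its mean is $dM(u)$ and its variance is at most $d/4$. A mode of a unimodal distribution lies within $\sqrt3$ standard deviations of the mean \cite{JohnsonRogers}. Hence $e^{-us}f(s)$ is nondecreasing on $[0,x]$, and
\[
 F(x)\le f(x)\int_0^xe^{-u(x-s)}\,ds<\frac{f(x)}u.
\]
For \eqref{eq:lambda-lower}, take $u=4(y-\sqrt d)/d$ and use $M(u)\ge1/2-u/4$.
\end{proof}

\begin{lemma}\label{lem:tails}
We have
\begin{align}
 F(d/2-y)&\le e^{-6y^2/d}&&(y\ge0),\label{eq:tail-upper}\\
 F(d/2-y)&\ge e^{-49y^2/d}&&(\sqrt d\le y\le d/6-\sqrt d),\label{eq:tail-lower}\\
 \lambda(d/2-y)&\le196\,y/d&&(\sqrt d\le y,\ \ 2y\le d/6-\sqrt d).\label{eq:lambda-upper}
\end{align}
\end{lemma}

\begin{proof}
The first inequality is the Chernoff bound obtained from $\sinh(t/2)/(t/2)\le e^{t^2/24}$.

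For the second, put $\xi=6(y+\sqrt d)/d\le1$, and give each of the $d$ summands the density $1+\xi(1-2s)$ on $[0,1]$. The sum then has mean $d/2-y-\sqrt d$ and variance at most $d/4$. By Chebyshev's inequality, it is at most $d/2-y$ with probability at least $3/4$. The square of the joint density has integral $(1+\xi^2/3)^d$. Since $\xi\le12y/d$, the Cauchy--Schwarz inequality gives
\[
 9/16\le F(d/2-y)\,(1+\xi^2/3)^d\le F(d/2-y)\,e^{48y^2/d}.
\]
This implies \eqref{eq:tail-lower}, because $9/16>e^{-1}\ge e^{-y^2/d}$.

Finally, concavity gives $y\lambda(d/2-y)\le\varphi(d/2-y)-\varphi(d/2-2y)$. The first term on the right is nonpositive, and \eqref{eq:tail-lower} bounds the second.
\end{proof}

\begin{lemma}\label{lem:fisher}
We have $\E\lambda(S)\le10/\sqrt d$.
\end{lemma}

\begin{proof}
Let $I_d=\int(f')^2/f$ be the Fisher information of $S$. For $d=3$, each of the two outer unit intervals contributes $2$ to this integral, and the middle one contributes at most $2/3$. Thus $I_3<5$. By Stam's inequality \cite{Stam}, the reciprocal of the Fisher information is superadditive under independent sums. Hence $I_d\le5/\lfloor d/3\rfloor\le25/d$. The Cauchy--Schwarz inequality gives
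\[
 \lambda(x)=\frac1{F(x)}\int_0^xf'\le\sqrt{I_d/F(x)}.
\]
Since $F(S)$ is uniform on $[0,1]$, we conclude that $\E\lambda(S)\le2\sqrt{I_d}$.
\end{proof}

\section{The unimodality inequalities}\label{sec:unimodality}

In this section and the next, $P$ is IDP. Put $r_k=\log(H(k+1)/H(k))$ for $k\ge0$. Since $\lambda$ is nonnegative and nonincreasing, Theorem~\ref{thm:partial}(b) implies
\begin{equation}\label{eq:rate}
 r_k\ge\left(1-\frac{2\nu}m\right)\lambda(k+m)\qquad\text{for every integer }m>2\nu.
\end{equation}
The rate $\log2$ separates two regimes. Above it, each coefficient exceeds the sum of all earlier ones. Below it, a coefficient can fail to exceed its predecessor only after a step of unusually fast growth, and Theorem~\ref{thm:partial}(a) limits the total amount of such growth. Table~\ref{tab:ranges} shows how the indices are divided.

\begin{table}[ht]
\centering
\caption{The three ranges of indices for an IDP polytope with $\mu=o(d)$.}
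\label{tab:ranges}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Index range & Conclusion & Source\\
\midrule
$k\le(\cstar-o(1))d$ & $h^*_{k+1}>h^*_k$ for every $k$ & Theorem~\ref{thm:main}(a)\\
$(\cstar-o(1))d<k<d/2$ & $h^*_{k+1}>h^*_k$ for all but $o(d)$ values of $k$ & Theorem~\ref{thm:main}(b)\\
$k\ge d/2$ & $h^*_{k+1}\le h^*_k$ for every $k$ & \cite{APP}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The initial range}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The range of $k$ is empty unless $\nu\le d/64$, which we assume. Put
\[
 m=\lceil\sqrt{\nu d}\,\rceil,\qquad\delta=\frac{2\nu}m\le2\sqrt{\frac\nu d}\le\frac14,\qquad u=\frac{\log2}{1-\delta}.
\]
Then $u\le\log2+\delta$, so
\[
 dM(u)\ge\cstar d-\delta d/4\ge\cstar d-\tfrac12\sqrt{\nu d}.
\]
For $0\le k\le\cstar d-4\sqrt{\nu d}$, we have $k+m+\sqrt d\le\cstar d-\sqrt{\nu d}\le dM(u)$. Lemma~\ref{lem:lower} gives $\lambda(k+m)>u$, and \eqref{eq:rate} gives $r_k>\log2$. This is the inequality $h^*_{k+1}>H(k)$.
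\end{proof}

The IDP cannot be omitted here. There are empty lattice simplices whose width is linear in $d$ \cite{Sebo}. They have $\mu=o(d)$ by \eqref{eq:flatness}, but $h^*_1=0$.

\subsection{Counting the exceptions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $x_0=(\nu d^2)^{1/3}$. If $\nu>10^{-7}d$, then $3000x_0>d$ and there is nothing to prove. We may therefore assume $\nu\le10^{-7}d$. This gives
\[
 d\ge10^7,\qquad x_0\ge10\sqrt d,\qquad x_0\ge10^4\nu,\qquad x_0\le d/100.
\]
Call $k$ \emph{exceptional} if $0\le k<d/2$ and $h^*_{k+1}\le h^*_k$. By \eqref{eq:APP}, it suffices to count the exceptional indices. By part~(a), all of them exceed $0.44d$.

We first show that an exception forces a drop in the growth rate. Dividing $h^*_{k+1}\le h^*_k$ by $H(k)$ gives $e^{r_k}-1\le1-e^{-r_{k-1}}$. Hence
\[
 e^{-r_{k-1}}\le2-e^{r_k}=e^{-r_k}\bigl(1-(e^{r_k}-1)^2\bigr)\le e^{-r_k-r_k^2},
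\]
so that
\begin{equation}\label{eq:drop}
 r_{k-1}\ge r_k+r_k^2\qquad\text{for every exceptional }k.
\end{equation}

Fix $x$ with $x_0\le x\le0.06d$, and consider the block $d/2-x\le k\le d/2-x/2$. Put
\[
 m=\lceil\sqrt{\nu x}\,\rceil,\qquad\delta=\frac{2\nu}m,\qquad\ell_j=(1-\delta)\lambda(j+m).
\]
Then $m\le2\sqrt{\nu x}\le x/50$ and $\delta\le2\sqrt{\nu/x}\le1/50$. By \eqref{eq:rate}, we have $r_j\ge\ell_j\ge\ell_{j+1}$ for all $j\ge0$. For $k$ in the block, $k+m\le d/2-0.48x$. Since $\sqrt d\le x/10$, inequality \eqref{eq:lambda-lower} gives $\ell_k\ge x/d$. By \eqref{eq:drop}, each exceptional $k$ in the block therefore satisfies
\begin{equation}\label{eq:cost}
 r_{k-1}-\ell_k\ge r_k^2\ge(x/d)^2.
\end{equation}

We now bound the sum of the nonnegative numbers $r_j-\ell_{j+1}$ over all $j\ge b$, where $b=\lceil d/2-x\rceil-1$. Theorem~\ref{thm:partial}(a) and the monotonicity of $\lambda$ give
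\[
 \sum_{j\ge b}r_j=\log\frac V{H(b)}\le-\varphi(b-\nu),\qquad
 \sum_{j\ge b}\lambda(j+1+m)\ge\int_{b+1+m}^\infty\lambda=-\varphi(b+1+m).
\]
Since $\varphi$ is concave and nondecreasing, it follows that
\begin{align*}
 \sum_{j\ge b}(r_j-\ell_{j+1})
 &\le\varphi(b+1+m)-\varphi(b-\nu)-\delta\varphi(b+1+m)\\
 &\le(m+\nu+1)\lambda(b-\nu)-\delta\varphi(b-\nu).
\end{align*}
Here $m+\nu+1\le3\sqrt{\nu x}$ and $b-\nu\ge d/2-1.1x$. The value $y=1.1x$ lies in the ranges of \eqref{eq:tail-lower} and \eqref{eq:lambda-upper}, so $\lambda(b-\nu)\le216x/d$ and $-\varphi(b-\nu)\le60x^2/d$. Therefore
\[
 \sum_{j\ge b}(r_j-\ell_{j+1})\le(648+120)\,\frac{\nu^{1/2}x^{3/2}}d.
\]
Comparison with \eqref{eq:cost} shows that the block contains at most $800\,d\sqrt{\nu/x}$ exceptional indices.

Let $x$ run through those numbers $2^{-i}\cdot0.06d$, $i\ge0$, that are at least $x_0$. The corresponding blocks cover $0.44d\le k\le d/2-x_0$. Since $d\sqrt{\nu/x_0}=x_0$, together they contain at most
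\[
 \frac{800\,x_0}{1-2^{-1/2}}<2800\,x_0
\]
exceptional indices. At most $x_0+1$ further indices lie between $d/2-x_0$ and $d/2$.
\end{proof}

\subsection{Polytopes of large width}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
By \eqref{eq:flatness}, the hypothesis gives $\mu\le d/w_0$. Put $\eta=\min\{10^{-7},(\varepsilon/3000)^3\}$, and take $w_0\ge1/\eta$. If $d\ge1/\eta$, then $\nu\le\eta d$, and both assertions follow from Theorem~\ref{thm:main}.

If $d<1/\eta$, then $\mu<1/(\eta w_0)$. The function $F$ is $1$-Lipschitz, so Theorem~\ref{thm:partial}(a) gives $|h^*_k/V-E_k|\le2\mu$ for every $k$. The Eulerian numbers satisfy $E_0<E_1<\cdots<E_{\lfloor(d+1)/2\rfloor}$, and only finitely many dimensions are involved. For $w_0$ large enough, all the strict inequalities in \eqref{eq:chain} therefore hold in these dimensions, and the others hold by \eqref{eq:APP}.
\end{proof}

Theorem~\ref{thm:main} also applies to many polytopes of width one, since $\mu\le s$ whenever $sP$ contains a unit cube. For example, the stable set polytope of a perfect graph is IDP, and its covering radius is at most the chromatic number.

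\section{A local limit theorem}\label{sec:local}

Inequality \eqref{eq:rate} gives a lower bound for every coefficient. When $\nu$ is small compared with $\sqrt d$, these lower bounds already account for almost all of the volume, and so they must be nearly attained.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\eta=(\nu/\sqrt d)^{1/2}$. The sum in the theorem is at most $2$, so we may assume $\eta<1/15$. Let $m=\lceil\eta\sqrt d\,\rceil$ and $\delta=2\nu/m\le2\eta$. Define $q_0=0$ and
\[
 q_{k+1}=(1-\delta)\,\lambda(k+m)\,F(k-\nu)\qquad(k\ge0).
\]
Since $h^*_{k+1}=H(k)(e^{r_k}-1)\ge H(k)r_k$, Theorem~\ref{thm:partial}(a) and \eqref{eq:rate} give $h^*_{k+1}/V\ge q_{k+1}$. We also have
\[
 E_{k+1}=\int_k^{k+1}\lambda F\ge\lambda(k+1)F(k)\ge q_{k+1}.
\]
Both probability vectors thus dominate $q$, and consequently
\begin{equation}\label{eq:tv}
 \sum_k\left|\frac{h^*_k}V-E_k\right|\le2\Bigl(1-\sum_kq_k\Bigr).
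\end{equation}

Put $s=m+\nu+1$. By the monotonicity of $\lambda$ and $F$, followed by Fubini's theorem,
\[
 \sum_{k\ge0}\lambda(k+m)F(k-\nu)\ge\int_0^\infty\lambda(y+s)F(y)\,dy=-\E\varphi(S+s).
\]
Concavity gives $-\varphi(S+s)\ge-\varphi(S)-s\lambda(S)$. Moreover $-\E\varphi(S)=1$, because $F(S)$ is uniform on $[0,1]$. We have $s/\sqrt d\le\eta+3\eta^2\le1.2\eta$, so Lemma~\ref{lem:fisher} yields
\[
 \sum_kq_k\ge(1-2\eta)(1-12\eta)\ge1-14\eta.
\]
Substituting this in \eqref{eq:tv} completes the proof.
\end{proof}

The scale $\sqrt d$ is the correct one. The $j$-fold lattice pyramid over the cube $[0,1]^{d-j}$ is IDP, has covering radius at most $j+1$, and has the same $h^*$-vector as that cube. For $j=\lfloor c\sqrt d\rfloor$ with $c>0$ fixed, its center is displaced from $d/2$ by a fixed multiple of the standard deviation. By the central limit theorem, the sum in Theorem~\ref{thm:local} then stays bounded away from zero.

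\section{Doubled polytopes and pattern avoidance}\label{sec:double}

We now drop the IDP and use only Theorem~\ref{thm:partial}(a). Passing from $P$ to $2P$ convolves the $h^*$-vector with a binomial distribution. This convolution removes irregularities on scales below $\sqrt d$, which are the ones that part~(a) does not detect.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Put $n=d+1$ and $b_i=2^{-n}\binom ni$. Let $J$ be a random variable with $\Pr(J=j)=h^*_j/V$, and set $G_m=\E b_{m-J}$. Multiplying the numerator and denominator of the Ehrhart series of $P$ by $(1+t)^n$ shows that
\[
 h^*_k(2P)=2^nVG_{2k}.
\]
It is therefore enough to prove that $(G_m)$ is unimodal. We may assume $\mu\le\sqrt d$. Below, $c_1,c_2,c_3$ are positive absolute constants.

\emph{The tails.} We claim that there is an absolute constant $A\ge1000$ such that $G_m\ge G_{m-1}$ whenever $m=n-x$ with $x\ge A\sqrt n$. We have $G_m-G_{m-1}=\E\beta_{m-J}$, where
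\[
 \beta_i=b_i-b_{i-1}=\frac{4t}{n+1}\,2^{-n-1}\binom{n+1}i,\qquad t=\frac{n+1}2-i.
\]
For $i=m-J$, the parameter is $t=x+J-d/2$. If $x\ge d/2$, then $t\ge0$ always, and the claim holds. So assume $x<d/2$.

Negative terms occur only when $J<d/2-x$. By Theorem~\ref{thm:partial}(a) and \eqref{eq:tail-upper}, this event has probability at most $e^{-6(x-\mu)^2/d}\le e^{-5x^2/d}$. Stirling's formula gives $|\beta_i|\le c_1/n$ for all $i$. Thus the negative terms have total size at most $c_1n^{-1}e^{-5x^2/d}$.

For the positive terms put $y=x/50$, so that $\mu+1\le y/10$. Theorem~\ref{thm:partial}(a) and Lemma~\ref{lem:tails} give
\[
 \Pr(d/2-5y<J\le d/2-y)\ge e^{-60y^2/d}-e^{-140y^2/d}\ge\tfrac12e^{-x^2/(40d)}.
\]
On this event, $0.9x\le t\le x$. Stirling's formula gives $2^{-n-1}\binom{n+1}i\ge c_2n^{-1/2}e^{-4t^2/d}$ for $0\le i\le n+1$. Since $x\ge\sqrt n$, the positive terms contribute at least $c_3n^{-1}e^{-4.1x^2/d}$. This exceeds the negative contribution once $A$ is large, which proves the claim.

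The identity $F(d-s)=1-F(s)$ shows that the distribution function of $n-J$ also satisfies the bounds of Theorem~\ref{thm:partial}(a). As $b_i=b_{n-i}$, the same argument gives $G_m\ge G_{m+1}$ for $m\ge n+A\sqrt n$.

\emph{The center.} By Theorem~\ref{thm:partial}(a), the quantile coupling of $J$ and $S$ satisfies $\lceil S-\mu\rceil\le J\le\lceil S+\mu\rceil$ almost surely. Hence the function $\psi(\theta)=\E e^{\mathrm i\theta(J-n/2)}$ satisfies
\[
 \left|\psi(\theta)-\left(\frac{\sin(\theta/2)}{\theta/2}\right)^d\right|\le(\mu+1)|\theta|.
\]
Write $\nabla G_m=G_m-G_{m-1}$. Fourier inversion gives
\[
 \nabla^jG_m=\frac1{2\pi}\int_{-\pi}^\pi(1-e^{\mathrm i\theta})^j\,\psi(\theta)\cos^n(\theta/2)\,e^{-\mathrm i(m-n)\theta}\,d\theta.
\]
Substitute $\theta=\xi/\sqrt n$, and use $\cos^n(\theta/2)\le e^{-\xi^2/8}$ to apply dominated convergence. For $j=1,2$ we obtain
\[
 n^{(j+1)/2}\,\nabla^jG_m=g^{(j)}\!\left(\frac{m-n}{\sqrt n}\right)+O\!\left(\frac\mu{\sqrt n}\right)+o(1),
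\]
where $g$ is the centered normal density of variance $1/12+1/4=1/3$. Both error terms are uniform in $m$ and $P$. The function $g'$ is positive on $[-A-1,-1/4]$ and negative on $[1/4,A+1]$, while $g''$ is negative on $[-1/2,1/2]$. If $\mu/\sqrt d$ is small and $d$ is large, then $\nabla G$ and $\nabla^2G$ have these signs on the corresponding ranges of $m$. Together with the tail estimates, this shows that $\nabla G$ changes sign only once.
\end{proof}

For a set $\Pi$ of patterns, let $P_n(\Pi)$ be the convex hull of the permutations of $\{1,\ldots,n\}$ that avoid every member of $\Pi$ \cite{DavisSagan}. We use the lattice of integer points in its affine hull. A permutation is \emph{sum-indecomposable} if no proper nonempty prefix consists of the smallest values, and \emph{skew-indecomposable} if none consists of the largest values.

\begin{corollary}\label{cor:patterns}
There is an absolute constant $n_0$ with the following property. Suppose that the patterns in $\Pi$ have length at least three and are either all sum-indecomposable or all skew-indecomposable. Then $\mu(P_n(\Pi))\le2$ for $n\ge2$, and $2P_n(\Pi)$ has a unimodal $h^*$-vector for $n\ge n_0$.
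\end{corollary}

\begin{proof}
Reversing the coordinates exchanges the two cases, so assume the first. A product of disjoint adjacent transpositions contains no sum-indecomposable pattern of length at least three, and so it avoids $\Pi$. The differences $\alpha_1,\ldots,\alpha_{n-1}$ of consecutive standard basis vectors form a basis of the lattice of integer vectors with sum zero. Swapping positions $i$ and $i+1$ of the identity permutation adds $\alpha_i$. Thus $P_n(\Pi)$ contains a translate of $\sum_{i\text{ odd}}[0,\alpha_i]$ and a translate of $\sum_{i\text{ even}}[0,\alpha_i]$. Its double contains a translate of $\sum_i[0,\alpha_i]$, whose lattice translates cover the hyperplane. Hence $\mu\le2$, and Theorem~\ref{thm:double} applies.
\end{proof}

Every permutation is indecomposable in at least one of the two senses. The corollary therefore covers every single pattern of length at least three. It also covers the pair $\{132,213\}$ studied in \cite{deCastro}.

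\section{Conclusion and the open range}\label{sec:open}

The integer decomposition property alone does not force unimodality, but together with a mild bound on the covering radius it forces almost all of the unimodality inequalities. The two hypotheses have separate roles. The covering radius fixes the shape of the $h^*$-vector on scales larger than $\mu$, and the IDP carries the growth estimate from those scales down to single steps.

We have not proved exact unimodality for wide IDP polytopes, and Corollary~\ref{cor:patterns} concerns the doubled permutahedra only. The obstacle is that Pl\"unnecke's inequality bounds the growth rate $r_k$ from below and not from above. Beyond $\cstar d$, where the Eulerian rate falls under $\log2$, our inequalities do not exclude an isolated coefficient that is too large. We know of no polytope with $\mu=o(d)$ for which this happens away from the center.

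\begin{conjecture}\label{conj:exact}
For every $\varepsilon>0$ there is an $\eta>0$ such that every IDP polytope with $\nu\le\eta d$ satisfies $h^*_k<h^*_{k+1}$ for all $0\le k\le(1/2-\varepsilon)d$.
\end{conjecture}

Theorem~\ref{thm:main}(a) proves the conjecture for $\varepsilon>1/2-\cstar=0.0573\ldots$. By \eqref{eq:drop}, the remaining cases would follow from an upper bound $r_k\le\lambda(k)+o(1)$, uniform for $0.44d\le k\le d/2$ as $\nu/d\to0$, to match the lower bound \eqref{eq:rate}.

\end{document}
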